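# Rigidity of the nonlocal Hirota equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cen, Correa and Fring introduced parity transformed, time-reversed and $\mathcal{PT}$-transformed versions of the Hirota equation and constructed multi-soliton solutions for them. We prove a converse: every solution that is bounded on finite time intervals and whose $L^1$ norm grows sublinearly in both time directions is a multi-soliton. Without any decay assumption, every bounded solution extends meromorphically to $\mathbb C^2$, and it is finite-gap as soon as it has one period in space-time. The cause of this rigidity is that the dispersion relation is not real. We also derive selection rules for the eigenvalues of bounded multi-solitons, determine all bounded localized one-solitons, and construct pole-free multi-solitons for each of the three equations.

## 1. Introduction

The Hirota equation [1] extends the nonlinear Schrödinger equation (NLSE) by third order dispersion while remaining integrable, and it models short pulses in optical fibres [2]. Like the NLSE, it is a reduction of an AKNS system [3] for two fields $q$ and $r$. Ablowitz and Musslimani [4] found that $r$ may also be tied to the value of $q$ at a reflected point. Cen, Correa and Fring [5] applied this idea to the Hirota equation. They obtained several nonlocal equations and built multi-soliton solutions by Hirota's method and by Darboux-Crum transformations.

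Later work produced solitons of the parity transformed equation by inverse scattering [6], solutions of the $\mathcal{PT}$-transformed equation on a nonzero background [7], and solitons of the modified KdV limits [8]. Such equations are related to local ones by imaginary rescalings of the variables [9]. Long-time asymptotics have been derived for the reduction $r=q(-x,-t)$ with real coefficients [10]. For the three reductions that involve a complex conjugation, we know of no result describing an arbitrary solution.

We give such a description, with the following main results.

- Every bounded solution is a ratio of entire functions on $\mathbb C^2$, given by a Toeplitz operator formula (Theorem 1).
- Every bounded solution with a period in space, in time or in any other direction is finite-gap, with genus at most linear in the period (Theorem 2).
- Every localized solution is a Darboux-Crum solution (Theorem 3). Thus the construction of [5], with Jordan states allowed, is complete.
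- The eigenvalues of a bounded localized solution obey two selection rules (Theorem 4).

The closest precedents come from geometry. Doubly periodic solutions of the elliptic sinh-Gordon equation are of finite type [11], as are bounded solutions on a cylinder [12]; see also [13]. The arguments in [12, 13] use the finite dimension of the bounded kernel of a linearized operator, and they need a period. We work with the Lax pair instead and need none. The solutions that we reach belong to the class of Segal and Wilson [14], studied for AKNS systems by Domrin [15]. What is new is that boundedness alone forces a solution into this class. For real dispersion, characterizations of multi-solitons such as [16] need a non-dispersion hypothesis.

The paper proceeds as follows. Section 2 recalls the zero curvature equations and the Darboux-Crum solutions. Sections 3 and 4 treat bounded and localized solutions of the unreduced system. Sections 5–7 apply the results to the three nonlocal equations, and Section 8 concludes.

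## 2. Zero curvature equations with non-real dispersion

We start from the coupled system

$$
\begin{aligned}
q_t&=i\alpha(q_{xx}-2q^2r)-\beta(q_{xxx}-6qrq_x),\\
r_t&=-i\alpha(r_{xx}-2qr^2)-\beta(r_{xxx}-6qrr_x).
\end{aligned}\tag{2.1}
$$

It is the compatibility condition of the Lax pair

$$
\Psi_x=U\Psi,\quad \Psi_t=V\Psi,\qquad
U=\begin{pmatrix}z/2&q\\ r&-z/2\end{pmatrix},\quad
V=\begin{pmatrix}A&B\\ C&-A\end{pmatrix},\tag{2.2}
$$

where $\omega(z)=i\alpha z^2-\beta z^3$ and

$$
\begin{aligned}
A&=\tfrac12\omega-i\alpha qr+\beta(rq_x-qr_x+zqr),\\
B&=i\alpha(q_x+zq)+\beta(2q^2r-q_{xx}-zq_x-z^2q),\\
C&=i\alpha(zr-r_x)+\beta(2qr^2-r_{xx}+zr_x-z^2r).
\end{aligned}
$$

This is the pair of [5] with $z=-2i\lambda$. The substitution

$$(q,r,z,\alpha)\to(r,q,-z,-\alpha)\tag{2.3}$$

exchanges the two components of $\Psi$. We write

$$\theta(z)=zx+\omega(z)t,\qquad \Psi_0=e^{\theta\sigma_3/2}.$$

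We denote by $\Phi$ the matrix solution of (2.2) with $\Phi=I$ at $x=t=0$. It is entire in $z$ and has determinant one.

The three nonlocal equations with a conjugation are listed below, with $\kappa=\pm1$ and $\delta,\hat\delta,\check\delta$ real.

| Equation | Reduction | Coefficients |
|---|---|---|
| $\mathcal P$ | $r=\kappa q^*(-x,t)$ | $\alpha\in\mathbb R,\ \beta=i\delta$ |
| $\mathcal T$ | $r=\kappa q^*(x,-t)$ | $\alpha=i\hat\delta,\ \beta=i\delta$ |
| $\mathcal{PT}$ | $r=\kappa q^*(-x,-t)$ | $\alpha=i\check\delta,\ \beta\in\mathbb R$ |

**Throughout we assume that $\alpha$ and $\beta$ are not both real.** Apart from $\alpha=\beta=0$, this removes from the table only the nonlocal NLSE ($\mathcal P$ with $\delta=0$) and one nonlocal modified KdV equation ($\mathcal{PT}$ with $\check\delta=0$). Sections 3 and 4 use no reduction, so they also cover $r=\kappa q(-x,-t)$ with non-real coefficients.

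For real $s,k$ with $|s|\le1$ we have

$$
\operatorname{Re}\omega(s+ik)=-(\operatorname{Im}\beta)k^3+(\operatorname{Im}\alpha+3s\operatorname{Re}\beta)k^2+O(1+|k|),\tag{2.4}
$$

with no error term when $s=0$. Hence there are $s_0,c_0>0$ such that

$$
|\operatorname{Re}\omega(z)|\ge c_0|z|^2\qquad\text{for }|\operatorname{Re}z|\le s_0\text{ and }|z|\text{ large}.\tag{2.5}
$$

### 2.1 Bounded and localized solutions

All solutions are smooth on $\mathbb R^2$. We call a solution *bounded* if $q$, $r$ and their first three $x$-derivatives are bounded on $\mathbb R^2$ by some $K$. We call it *localized* if these functions are bounded on every strip $|t|\le T$, and if

$$\ell(t)=\int_{\mathbb R}(|q|+|r|)\,dx$$

is finite for all $t$ and satisfies

$$
\liminf_{t\to+\infty}\frac{\ell(t)}{|t|}=\liminf_{t\to-\infty}\frac{\ell(t)}{|t|}=0.\tag{2.6}
$$

When $\operatorname{Im}\beta\neq0$, the bounds on the derivatives follow from those on $q$ and $r$. To see this, note that Plancherel's theorem gives

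$$|\operatorname{Im}\beta|\,\|u_{xxx}\|_2\le\|u_t+\beta u_{xxx}\|_2,\qquad u\in C_c^\infty(\mathbb R^2).\tag{2.7}$$

Let $0\le\chi\le1$ be a cutoff in a unit square. Put $n_j=\|\chi^j\partial_x^jq\|_2$ for $j\ge1$, and let $n_0$ be the $L^2$ norm of $q$ on the square. Applying (2.7) to $\chi^3q$ and using (2.1) gives $n_3\le C(n_0+n_1+n_2)$. Integration by parts gives $n_j^2\le Cn_{j-1}(n_j+n_{j+1})$ for $j=1,2$. Hence $n_1+n_2\le\epsilon n_3+C_\epsilon n_0$, and $n_3\le C$. The same holds for $r$.

Next apply (2.7) to cutoffs of $\partial_x^kq$ and $\partial_x^kr$. By the Gagliardo–Nirenberg inequality, the $k$th derivative of the cubic terms is controlled in $L^2_x$ by the $H^{k+1}_x$ norms of the bounded functions $q,r$. Induction on shrinking squares therefore bounds all $x$-derivatives in $L^2$, and (2.1) bounds their $t$-derivatives. Sobolev's inequality gives pointwise bounds, uniformly in the position of the square.

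### 2.2 Darboux-Crum transformations

Choose distinct points $z_1,\dots,z_{2N}$ and nonzero constants $b_j$. Consider a matrix polynomial $D=z^NI+D_1z^{N-1}+\dots+D_N$ whose columns satisfy

$$D^{(1)}(z_j)=b_je^{-\theta(z_j)}D^{(2)}(z_j).\tag{2.8}$$

The determinant of this linear system is, up to a nonzero factor, the double Wronskian of the spinors $(e^{\theta(z_j)/2},-b_je^{-\theta(z_j)/2})$. Where it does not vanish, $D\Psi_0$ solves (2.2) and

$$q=-(D_1)_{12},\qquad r=(D_1)_{21}\tag{2.9}$$

solve (2.1) [5, 17]. These are the Darboux-Crum solutions of order $N$. At a repeated point one also imposes $z$-derivatives of (2.8), which amounts to using Jordan states.

For distinct points, Laplace's expansion shows that the determinant is a nonzero multiple of

$$
\tau=\sum_{|J|=N}a_Je^{\theta_J},\qquad
\theta_J=\sum_{j\in J}\theta(z_j),\qquad
a_J=(-1)^{\sum_{j\in J}j}\,\Delta_J\Delta_{J^c}\prod_{j\notin J}b_j.\tag{2.10}
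$$

Here $J\subset\{1,\dots,2N\}$ and $\Delta_J=\prod_{i<j;\ i,j\in J}(z_j-z_i)$. By Cramer's rule, $\tau q$ and $\tau r$ are linear combinations of the $e^{\theta_J}$ with $|J|=N+1$ and $|J|=N-1$, respectively. For $N=1$, with $z_1=\mu$ and $z_2=\nu$,

$$
q=\frac{\mu-\nu}{b_2e^{-\theta(\nu)}-b_1e^{-\theta(\mu)}},\qquad
r=\frac{\mu-\nu}{b_1^{-1}e^{\theta(\mu)}-b_2^{-1}e^{\theta(\nu)}}.\tag{2.11}
$$

For $\kappa=-1$ the reductions can be imposed as in [5].

- For $\mathcal P$ and $\mathcal{PT}$, take all $z_j$ real and $|b_j|=1$. Then $\sigma_1D(-x,\pm t,z^*)^*\sigma_1$ also satisfies (2.8), where $*$ conjugates entrywise.
- For $\mathcal T$, take data invariant under $(z,b)\mapsto(-z^*,-1/b^*)$. Then $(-1)^N\sigma_2D(x,-t,-z^*)^*\sigma_2$ also satisfies (2.8).

In each case the transformed matrix equals $D$ by uniqueness, and (2.9) gives the reduction.

## 3. Bounded solutions

In this section $(q,r)$ is bounded. Constants depend only on $\alpha$, $\beta$ and $K$.

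### 3.1 The wave function at large spectral parameter

The ratio $w$ of the second to the first component of a solution of (2.2) satisfies

$$w_x=r-zw-qw^2,\qquad w_t=C-2Aw-Bw^2.\tag{3.1}$$

The idea is to solve the first equation away from the imaginary $z$-axis and the second one near it. Put $w=(r+u)/z$. We have

$$zC=\omega r+\beta z^2r_x+O(|z|),\qquad 2A=\omega+O(|z|),\qquad B=O(|z|^2),$$

and $r_t$ is bounded by (2.1). So (3.1) becomes

$$u_x=-zu-r_x+F_1,\qquad u_t=-\omega u+\beta z^2r_x+F_2.\tag{3.2}$$

On any fixed disc $|u|\le\rho$, the function $F_1$ and its $u$-derivative are $O(|z|^{-1})$, while $F_2$ and its $u$-derivative are $O(|z|)$.

Consider an equation $u'=-\gamma u+F(y,u)$ on the real line with $\operatorname{Re}\gamma\neq0$. Suppose that $|F|\le\rho|\operatorname{Re}\gamma|$ and $|F_u|\le\frac12|\operatorname{Re}\gamma|$ for $|u|\le\rho$. Its solutions with $|u|\le\rho$ are the fixed points of

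$$u\mapsto\int_{\mp\infty}^{y}e^{-\gamma(y-y')}F(y',u(y'))\,dy',\qquad \pm\operatorname{Re}\gamma>0.$$

This map is a contraction. There is therefore exactly one such solution, and it is holomorphic in any parameter on which $\gamma$ and $F$ depend holomorphically.

Take $\rho=1+2K/s_0+|\beta|K/c_0$ and then $R$ large. The argument applies to the first equation in (3.2), for each fixed $t$, on

$$\Omega_x=\{|z|>R,\ |\operatorname{Re}z|>s_0/2\}.$$

By (2.5) it applies to the second equation, for each fixed $x$, on

$$\Omega_t=\{|z|>R,\ |\operatorname{Re}z|<s_0\}.$$

We claim that the solution of either equation also solves the other. Let $z\in\Omega_t$. For each $x$, the vector

$$\exp\Big(\int_0^t(A+Bw)\,dt'\Big)\,(1,w)^T$$

solves $\Psi_t=V\Psi$. Since $A+Bw=\omega/2+O(|z|)$, it decays as $t\operatorname{Re}\omega\to-\infty$. As $V$ is traceless, any two solutions decaying in this direction have zero Wronskian and are proportional.

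Let $\Psi$ solve both equations in (2.2) and agree with this vector on the line $x=0$. Since $U$ is bounded, $|\Psi(x,t)|\le e^{(|z|+2K)|x|}|\Psi(0,t)|$. So $\Psi(x,\cdot)$ decays for every $x$, and $\Psi$ is everywhere proportional to $(1,w)^T$. Hence $w$ is smooth and solves both equations in (3.1). For $z\in\Omega_x$ the proof is the same with $x$ and $t$ exchanged, using $z/2+qw=z/2+O(|z|^{-1})$.

On $\Omega_x\cap\Omega_t$ the two solutions coincide by uniqueness. Since $\Omega_x\cup\Omega_t=\{|z|>R\}$, we obtain one function $w$ that is holomorphic on $|z|>R$ and satisfies $|w|\le(K+\rho)/|z|$. The first equation in (3.1) determines its convergent expansion

$$w=\frac rz-\frac{r_x}{z^2}+O(z^{-3}).$$

Substituting this into $A+Bw$, the terms of order $z$ and $1$ cancel, so that

$$
\Theta:=\Big(\frac z2+qw\Big)dx+(A+Bw)\,dt=\tfrac12d\theta+O(z^{-1}).\tag{3.3}
$$

The form $\Theta$ is closed, being the logarithmic differential of the first component of $\Psi$. The error in (3.3) is uniform in $(x,t)$ for $|z|\ge2R$, by the maximum principle.

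The symmetry (2.3) gives a second function $v=-q/z+O(z^{-2})$ with the corresponding properties. Put

$$\Gamma=\begin{pmatrix}1&v\\ w&1\end{pmatrix},\qquad \Gamma_0=\Gamma|_{x=t=0}.$$

Enlarging $R$, we may assume $|v|,|w|<1/2$. The columns of $\Phi\Gamma_0$ are multiples of those of $\Gamma$. By (3.3) and its counterpart for $v$,

$$\Phi\,\Gamma_0=M\Psi_0,\qquad M=\Gamma\,\operatorname{diag}\big(1+O(z^{-1}),\,1+O(z^{-1})\big),\tag{3.4}$$

where $M^{\pm1}$ are holomorphic on $R<|z|\le\infty$.

### 3.2 Determinant representation

We now recover the solution from $\Gamma_0$, following [14, 15]. Let $H_+$ be the space of row vectors in $L^2$ of the circle $|z|=2R$ that contain only nonnegative powers of $z$. Let $P_+$ be the projection onto $H_+$, and let $P_-=1-P_+$. For a matrix function $G$ on the circle define

$$T_G\phi=P_+(\phi G),\qquad \phi\in H_+.$$

Suppose $G=G_+G_-$, with $G_+^{\pm1}$ holomorphic on the closed disc and $G_-^{\pm1}$ holomorphic on its closed exterior, including $\infty$. Then $T_G$ has the inverse $\phi\mapsto P_+(\phi G_-^{-1})G_+^{-1}$.

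Take $G=\Gamma_0\Psi_0^{-1}$, which is defined for all $(x,t)\in\mathbb C^2$. The matrix $G^{-1}=\Psi_0\Gamma_0^{-1}$ always has such a factorization. For real $(x,t)$ so does $G=\Phi^{-1}M$, by (3.4). Moreover $P_+(\Phi G)=I$, so the rows of $\Phi$ are $T_G^{-1}e_1$ and $T_G^{-1}e_2$. Reading off the coefficient of $z^{-1}$ in $M=\Phi G$ gives

$$
q=-\frac1{2\pi i}\oint\big[(T_G^{-1}e_1)G\big]_2\,dz,\qquad
r=\frac1{2\pi i}\oint\big[(T_G^{-1}e_2)G\big]_1\,dz.\tag{3.5}
$$

The operator $1-T_GT_{G^{-1}}$ maps $\phi$ to $P_+(P_-(\phi G^{-1})G)$. It is a product of two Hankel operators with analytic symbols, so it is trace class and entire in $(x,t)$. Hence Widom's determinant [18]

$$f=\det(T_GT_{G^{-1}})$$

is entire, and it has no real zeros. The operator $fT_G^{-1}=T_{G^{-1}}\,f\,(T_GT_{G^{-1}})^{-1}$ is entire as well, by Fredholm's formula for the resolvent [19]. We have proved:

**Theorem 1.** *For every bounded solution of (2.1), the Lax pair has a solution $M\Psi_0$ with $M=I+O(z^{-1})$ holomorphic on $|z|>R(\alpha,\beta,K)$. The solution is given by (3.5). The function $f$ is entire on $\mathbb C^2$ and has no zeros on $\mathbb R^2$, and $fq$ and $fr$ extend to entire functions.*

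Thus Hirota's ansatz $q=g/f$ with entire $f$ and $g$ loses no bounded solution.

### 3.3 Periodic solutions

Suppose in addition that $(q,r)$ is invariant under translation by a real vector $(x_0,t_0)\neq0$, and put $\Lambda=|x_0|+|t_0|$. By uniqueness, $\Gamma$ has the same period.

The monodromy $Y=\Phi(x+x_0,t+t_0)\Phi(x,t)^{-1}$ is entire in $z$ and satisfies $Y_x=[U,Y]$ and $Y_t=[V,Y]$. For $|z|>R$ it equals $\Gamma e^{\vartheta\sigma_3}\Gamma^{-1}$, where $\vartheta(z)$ is the integral of $\Theta$ over one period. This integral does not depend on the base point, and by (3.3)

$$\vartheta=\tfrac12(zx_0+\omega t_0)+\Lambda\,O(z^{-1}).\tag{3.6}$$

In particular, the traceless part of $Y$ is $Y_0=\sinh\vartheta\;\Gamma\sigma_3\Gamma^{-1}$, and $\sinh^2\vartheta=\frac14(\operatorname{tr}Y)^2-1$ extends to an entire function.

On a circle $|z|=R_1\ge1$, the function $\operatorname{Re}(zx_0+\omega t_0)$ has a Fourier coefficient of modulus at least $c\Lambda R_1$. Choose $R_1\ge2R$ large, independently of the period. By (3.6) there is a point $z_*$ on this circle with

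$$|\sinh\vartheta(z_*)|\ge|\operatorname{Re}\vartheta(z_*)|\ge c\Lambda.$$

On the circle $|z-z_*|=4R_1$ we have $|\sinh\vartheta|\le|\vartheta|e^{|\vartheta|}\le C\Lambda e^{C\Lambda}$. By Jensen's formula, $\sinh^2\vartheta$ has at most $C(1+\Lambda)$ zeros in $|z|\le R_1$. Let $Q(z)$ be the monic polynomial with these zeros.

The zeros of $\sinh^2\vartheta/Q$ lie where $\sinh\vartheta$ is holomorphic, so they have even order. This function therefore has an entire square root $e(z)$, which has no zeros in $|z|\le R_1$. The matrix $\mathcal L=Y_0/e$ is holomorphic on that disc. For $|z|>R$ it equals $(\sinh\vartheta/e)\,\Gamma\sigma_3\Gamma^{-1}$, and the scalar factor is a holomorphic square root of $Q$. Hence $Q$ has even degree $2n$, and $\mathcal L$ is a polynomial of degree $n$. After fixing the sign of $e$ we obtain:

**Theorem 2.** *If a bounded solution of (2.1) has a period $(x_0,t_0)\ne0$, there is a matrix polynomial $\mathcal L=z^n\sigma_3+\dots$ with*

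$$\mathcal L_x=[U,\mathcal L],\qquad \mathcal L_t=[V,\mathcal L],\qquad \mathcal L^2=Q(z)I,$$

*where $n\le C(\alpha,\beta,K)\,(1+|x_0|+|t_0|)$.*

This is the defining property of a finite-gap solution [20], with the possibly singular spectral curve $y^2=Q(z)$ of arithmetic genus $n-1$. The passage from a convergent wave function and a period to finite type has an analogue for surfaces of constant mean curvature [21].

## 4. Localized solutions

### 4.1 Completeness of the Darboux-Crum solutions

Let $(q,r)$ be localized. We use the following standard facts on integrable potentials [22]. For imaginary $z$, the $x$-equation has solutions $m^\pm e^{zx\sigma_3/2}$ with $m^\pm\to I$ as $x\to\pm\infty$. They are related by

$$m^-e^{zx\sigma_3/2}=m^+e^{zx\sigma_3/2}S,\qquad \det S=1,\qquad \|S-I\|\le e^{\ell(t)}-1.$$

The columns $m^-_1,m^+_2$ and the entry $s_{11}=\det(m_1^-,m_2^+)$ extend holomorphically to $\operatorname{Re}z>0$. The columns $m_1^+,m_2^-$ and the entry $s_{22}$ extend to $\operatorname{Re}z<0$. All are continuous up to the axis and tend to the corresponding columns or entries of $I$ as $z\to\infty$.

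We first determine the time dependence. At each time, $q$ and $r$ are integrable and have three bounded derivatives, so they tend to zero together with their first two derivatives. Thus $V(X,t)\to\omega\sigma_3/2$ as $X\to\pm\infty$, boundedly on finite time intervals. Dominated convergence and Gronwall's inequality give

$$\Phi(X,t)\Phi(X,0)^{-1}\to e^{\omega t\sigma_3/2}.$$

Insert this in

$$m^\pm e^{zx\sigma_3/2}=\lim_{X\to\pm\infty}\Phi(x,t)\Phi(X,t)^{-1}e^{zX\sigma_3/2}.$$

It follows that $m^\pm\Psi_0$ equals $\Phi$ times a matrix independent of $x$ and $t$. So $s_{11}$ and $s_{22}$ are constant in time, while $s_{12}(t)=e^{\omega t}s_{12}(0)$ and $s_{21}(t)=e^{-\omega t}s_{21}(0)$. Consequently, for all $t$,

$$|s_{12}(0)|\le e^{\ell(t)-t\operatorname{Re}\omega},\qquad |s_{21}(0)|\le e^{\ell(t)+t\operatorname{Re}\omega}.$$

By (2.4), $\operatorname{Re}\omega$ has at most two zeros on the imaginary axis. Condition (2.6) and continuity now force $s_{12}=s_{21}=0$.

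Then $s_{11}s_{22}=1$ on the axis. The functions $s_{11}$ and $1/s_{22}$ join to a rational function that equals one at infinity:

$$s_{11}=\frac{p_\mu}{p_\nu},\qquad p_\mu=\prod_{j=1}^N(z-\mu_j),\quad p_\nu=\prod_{j=1}^N(z-\nu_j),\quad \operatorname{Re}\mu_j>0>\operatorname{Re}\nu_j.$$

We call the $\mu_j$ and $\nu_j$ the eigenvalues and $N$ the order. Define

$$D=p_\nu\,(m_1^-,m_2^+)\ \text{ for }\operatorname{Re}z\ge0,\qquad D=p_\mu\,(m_1^+,m_2^-)\ \text{ for }\operatorname{Re}z\le0.$$

The two expressions agree on the axis. By the theorems of Morera and Liouville, $D$ is a monic matrix polynomial of degree $N$. It satisfies

$$\det D=p_\mu p_\nu,\qquad D\Psi_0=\Phi D_0,\qquad D_0=D|_{x=t=0}.$$

The $x$-equation at order $z^N$ gives (2.9).

Let $z_j$ be an eigenvalue of multiplicity $n_j$. Neither column of $D_0$ vanishes there, since both are nonzero multiples of Jost solutions. Choose a row in which $D_0^{(2)}(z_j)$ has a nonzero entry, and let $b_j(z)$ be the ratio of the first to the second entry of that row. Then $b_j(z_j)\ne0$ and $D_0^{(1)}-b_jD_0^{(2)}=O((z-z_j)^{n_j})$. From $D\Psi_0=\Phi D_0$ we get

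$$D^{(1)}-b_je^{-\theta}D^{(2)}=O\big((z-z_j)^{n_j}\big).\tag{4.1}$$

These are the conditions (2.8). It remains to show that they determine $D$.

For a polynomial row vector $d$, let $E(d)\in\mathbb C^{2N}$ collect the Taylor coefficients of order less than $n_j$ of $d\,\Psi_0(1,-b_j)^T$ at each $z_j$. The matrix with columns $(z-z_j)^{-n_j}(D_0^{(1)}-b_jD_0^{(2)})$ and $D_0^{(2)}$ is holomorphic and invertible at $z_j$. Hence $E(d)=0$ exactly when $d\Psi_0D_0^{-1}=dD^{-1}\Phi$ is entire.

Let $\Pi$ be the $2N$-dimensional space of rows of degree less than $N$. If $d\in\Pi$ and $E(d)=0$, then $dD^{-1}$ is entire and vanishes at infinity, so $d=0$. Thus $\det E|_\Pi$, which is the double Wronskian up to a constant, vanishes nowhere.

**Theorem 3.** *Every localized solution of (2.1) is a Darboux-Crum solution of finite order $N$, with $N$ eigenvalues in each open half-plane and Jordan states at repeated eigenvalues. Its double Wronskian has no zeros on $\mathbb R^2$.*

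In particular there are no small localized solutions. If $\ell(t)<\log2$ at one time, then $|s_{11}-1|<1$ on the axis. So $p_\mu/p_\nu$ has winding number zero, which gives $N=0$ and $q=r=0$.

### 4.2 Selection rules

Now let the solution be both localized and bounded. We assign to each eigenvalue the velocity

$$c(z)=-\operatorname{Re}\omega(z)/\operatorname{Re}z,$$

so that $\operatorname{Re}\theta(z)=\operatorname{Re}z\,(x-c(z)t)$.

We first show that the coefficients of $D$ are bounded on $\mathbb R^2$. For large positive $z$, both $D^{(1)}$ and $(1,w)^T$ give the direction of the solutions that decay as $x\to-\infty$. Hence $D_{21}=wD_{11}$ on $|z|>R$, and similarly $D_{12}=vD_{22}$. Then $p_\mu p_\nu=D_{11}D_{22}(1-vw)$, so the zeros of the monic polynomials $D_{11}$ and $D_{22}$ stay in a fixed disc. Their coefficients are therefore bounded, and so are those of $D_{21}$ and $D_{12}$.

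Let $c$ be a real number that is not the velocity of an eigenvalue. Counting multiplicities, put

$$Z_+(c)=\{\mu_j:c(\mu_j)<c\}\cup\{\nu_j:c(\nu_j)>c\},$$

and let $Z_-(c)$ consist of the remaining eigenvalues. Along the ray $x=ct$, $t\to+\infty$, the function $e^{\mp\theta}$ and its $z$-derivatives tend to zero at the points of $Z_\pm$.

By (4.1), any subsequential limit of $D$ along the ray has its first column vanishing on $Z_+$ and its second on $Z_-$. The diagonal entries are monic of degree $N$, so $|Z_\pm|\le N$. As there are $2N$ eigenvalues,

$$|Z_+(c)|=|Z_-(c)|=N.\tag{4.2}$$

It follows that $D$ converges along the ray to $\operatorname{diag}(p_+,p_-)$, where $p_\pm$ is the monic polynomial with zeros $Z_\pm$.

For a scalar polynomial $h$, let $\mathcal R_h:\Pi\to\Pi$ send $d$ to the remainder of $\frac12h\,d\sigma_3$ modulo polynomial combinations of the rows of $D$. Its matrix entries are polynomials in the coefficients of $D$. Since $E$ annihilates such combinations, $E_x=E\mathcal R_z$ and $E_t=E\mathcal R_\omega$ on $\Pi$. A continuous branch $L$ of $\log\det E|_\Pi$ on $\mathbb R^2$ therefore has the bounded derivatives

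$$L_x=\operatorname{tr}\mathcal R_z,\qquad L_t=\operatorname{tr}\mathcal R_\omega.$$

For $D=\operatorname{diag}(p_+,p_-)$ we have $\operatorname{tr}\mathcal R_h=\frac12\big(\sum_{Z_+}h-\sum_{Z_-}h\big)$. Hence

$$\lim_{t\to+\infty}\frac{L(ct,t)}t=\frac12\sum_{z\in Z_+(c)}(\omega(z)+cz)-\frac12\sum_{z\in Z_-(c)}(\omega(z)+cz).$$

Since $L_x$ is bounded, the left side is Lipschitz in $c$. The right side thus has no jump when $c$ crosses a velocity. Together with (4.2) this gives:

**Theorem 4.** *For a bounded localized solution and every $c\in\mathbb R$,*

$$
\#\{j:c(\mu_j)=c\}=\#\{j:c(\nu_j)=c\},\qquad
\sum_{c(\mu_j)=c}\big(\omega(\mu_j)+c\mu_j\big)=\sum_{c(\nu_j)=c}\big(\omega(\nu_j)+c\nu_j\big).
$$

### 4.3 A criterion for boundedness

For the converse direction, take $2N$ distinct points grouped in pairs $(\mu_j,\nu_j)$, with $\operatorname{Re}\mu_j>0>\operatorname{Re}\nu_j$ and a common velocity $c_j$ in each pair. Suppose that

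$$\varrho:=\frac{|\tau|}{\max_{|J|=N}|e^{\theta_J}|}\quad\text{is bounded away from zero on }\mathbb R^2.\tag{4.3}$$

The maximum of $|e^{\theta_J}|$ over all subsets $J$ is attained at a set containing one member of each pair. A set with $N\pm1$ elements contains both or neither of the members of some pair $j$. Its term is therefore smaller by a factor $e^{-\eta|x-c_jt|}$, for a fixed $\eta>0$.

Hence $q$, $r$ and each of their derivatives are $O\big(\sum_je^{-\eta|x-c_jt|}\big)$, and the solution is bounded and localized. As $x\to-\infty$ and $x\to+\infty$, the matrix $D$ tends to $\operatorname{diag}(p_\nu,p_\mu)$ and $\operatorname{diag}(p_\mu,p_\nu)$, respectively. So $s_{11}=p_\mu/p_\nu$, and the order is exactly $N$.

## 5. The parity transformed equation

Here $\omega=i(\alpha z^2-\delta z^3)$ with $\delta\neq0$.

### 5.1 One-soliton solutions

A bounded localized solution of order one has the form (2.11). Comparing the exponentials in $1/r$ and $1/q^*(-x,t)$ shows that the reduction holds exactly when $\mu,\nu$ are real and $|b_1|^2=|b_2|^2=-\kappa$. Both velocities vanish, and Theorem 4 requires $\omega(\mu)=\omega(\nu)$, that is,

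$$\alpha(\mu+\nu)=\delta(\mu^2+\mu\nu+\nu^2),\qquad \mu>0>\nu.\tag{5.1}$$

The solution is then

$$q=\frac{(\mu-\nu)\,e^{\omega(\mu)t}}{b_2e^{-\nu x}-b_1e^{-\mu x}},\qquad |b_1|=|b_2|=1,\tag{5.2}$$

and it is free of poles exactly when $b_1\ne b_2$. For $\alpha=0$, (5.1) has no solution. For $\alpha\neq0$ it describes an arc of an ellipse, with $\nu=-\mu+O(\mu^2)$ near the origin.

This refines two statements in the 2017 version of [5]. The "nonstandard" soliton is described there as always singular, but the arc (5.1) is an exception. The spatially periodic "standard" soliton, with $\mu=-\nu=ik$, is described as regular. For $\delta\ne0$, however, the exponent $\theta(\mu)-\theta(\nu)=2ikx-2\delta k^3t$ takes every complex value, so (2.11) has poles.

### 5.2 Bound states of every order

Let $\alpha\ne0$ and $\kappa=-1$. Fix $0<k_1<\dots<k_N$, put $\mu_j=\epsilon k_j$, and take $\nu_j=-\epsilon k_j+O(\epsilon^2)$ from (5.1). Choose $b=-1$ at each $\mu_j$ and $b=1$ at each $\nu_j$.

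The two members of a pair carry the same phase $e^{i\varphi_j}=e^{\omega(\mu_j)t}$. We regard the $\varphi_j$ as independent angles and rescale by $y=\epsilon x$ and $z\to z/\epsilon$. Up to a constant factor, $\varrho$ becomes a function of $(y,\varphi,\epsilon)$. It extends continuously to $\epsilon=0$ and to $y=\pm\infty$. At $y=\pm\infty$ a single term of (2.10) dominates, so $\varrho>0$ there.

At $\epsilon=0$ and finite $y$, the usual argument for the focusing NLSE shows that $\tau\ne0$. Otherwise some nonzero $d=(d_1,d_2)\in\Pi$ would satisfy

$$d_1(\pm k_j)=\mp e^{\mp k_jy-i\varphi_j}d_2(\pm k_j).$$

The polynomial $d_1(z)d_1(-z^*)^*+d_2(z)d_2(-z^*)^*$ would then vanish at the $2N$ points $\pm k_j$. Its degree is at most $2N-2$, so it would vanish identically. On the imaginary axis it equals $|d|^2$, a contradiction.

By compactness of $[-\infty,\infty]\times\mathbb T^N$, condition (4.3) holds for small $\epsilon$.

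**Theorem 5.** *Let $\delta\ne0$. The $\mathcal P$ equation has bounded localized solutions of order one exactly when $\kappa=-1$ and $\alpha\neq0$. They are given by (5.1) and (5.2) with $b_1\neq b_2$. In this case it has bounded localized solutions of every order.*

## 6. The time-reversed equation

Here $\omega=-\hat\delta z^2-i\delta z^3$, so that $\omega(-z^*)=\omega(z)^*$.

For order one, the reduction applied to (2.11) forces $\nu=-\mu^*$, and hence $c(\nu)=-c(\mu)$. Theorem 4 gives first $\operatorname{Re}\omega(\mu)=0$ and then $\omega(\mu)=\omega(\mu)^*$. So $\omega(\mu)=0$, which is impossible because all zeros of $\omega$ lie on the imaginary axis.

In particular, the time-periodic one-soliton of [5] with $\hat\delta=0$ and real $\mu$ is not regular. Its exponent $\theta(\mu)-\theta(-\mu)=2\mu x-2i\delta\mu^3t$ takes every complex value, so it has poles.

Regular solutions do exist at order two. Let $\delta\ne0$ and $\kappa=-1$. The scaling $q\to\lambda q(\lambda x,\lambda^3t)$ multiplies $\hat\delta$ by $\lambda$, so we may assume that $\hat\delta$ is small. Let $z_1,z_2$ be the roots of $\omega(z)+2\delta z=0$ near $1-i$ and $-1+i$. Put

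$$z_3=-z_2^*,\qquad z_4=-z_1^*,\qquad (b_1,b_2,b_3,b_4)=(1,1,-1,-1).$$

These data satisfy the reduction. With $\xi_\pm=x\pm2\delta t$ we have $\theta(z_{1,2})=z_{1,2}\,\xi_-$ and $\theta(z_{3,4})=z_{3,4}\,\xi_+$.

At $\hat\delta=0$ the eigenvalues $\pm1\pm i$ are those of a modified KdV breather, here evolved in imaginary time. Formula (2.10) gives

$$\tau=-16\big[1+\cosh((1-i)\xi_-)\cosh((1+i)\xi_+)\big].$$

For real $\xi\neq0$,

$$|\cosh((1\pm i)\xi)|^2=1+\sinh^2\xi-\sin^2\xi>1.$$

The product of the two hyperbolic cosines thus has modulus greater than one except at the origin, where it equals $1$. Hence $\tau$ has no real zeros.

The function $\varrho$ extends continuously to $(\xi_-,\xi_+)\in[-\infty,\infty]^2$, jointly with $\hat\delta$. Indeed, on each side of this square only two terms of (2.10) survive, and at each corner only one. For $\hat\delta=0$ its values on the sides are $8e^{-|\xi|}|\cosh((1\pm i)\xi)|$, and at the corners it equals $4$. So $\varrho>0$ on the whole square, and (4.3) persists for small $\hat\delta$.

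**Theorem 6.** *The $\mathcal T$ equation has no bounded localized solution of order one. For $\kappa=-1$, $\delta\neq0$ and any $\hat\delta$, it has bounded localized solutions of order two.*

## 7. The $\mathcal{PT}$-transformed equation

Here $\omega=-\check\delta z^2-\beta z^3$ with $\check\delta\ne0$. As in Section 5, the reduction at order one requires real $\mu,\nu$ and $|b_1|^2=|b_2|^2=-\kappa$. For real $z$ the velocity is $c(z)=\check\delta z+\beta z^2$, and Theorem 4 reduces to

$$\check\delta+\beta(\mu+\nu)=0,\qquad \mu>0>\nu.\tag{7.1}$$

The solution is the travelling wave

$$q=\frac{\mu-\nu}{b_2e^{-\nu\xi}-b_1e^{-\mu\xi}},\qquad \xi=x+\beta\mu\nu t,\qquad |b_1|=|b_2|=1,\tag{7.2}$$

which is free of poles exactly when $b_1\neq b_2$.

For $\beta\ne0$, take any $N$ distinct pairs satisfying (7.1). Order them as $z_1<\dots<z_{2N}$ and put $b_j=(-1)^j$. All $\theta_J$ are real and all $a_J$ in (2.10) have the same sign, so (4.3) holds.

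**Theorem 7.** *Let $\check\delta\neq0$. The $\mathcal{PT}$ equation has bounded localized solutions of order one exactly when $\kappa=-1$ and $\beta\ne0$. They are given by (7.1) and (7.2) with $b_1\ne b_2$. In this case it has bounded localized solutions of every order.*

## 8. Conclusions

For the three nonlocal Hirota equations with a conjugation, the Darboux-Crum solutions are the only localized solutions, and every bounded periodic solution is finite-gap. The latter statement includes every bounded solution of time crystal type. These results hold for both signs of $\kappa$ and need no smallness or genericity assumption.

The hypothesis on the coefficients is sharp for the system (2.1). If $\alpha$ and $\beta$ are real, take $r=0$ and let $q$ solve the resulting linear equation with a nonzero datum in $C_c^\infty$. This solution is bounded and has $\ell(t)=O(|t|^{1/2})$, but it is not analytic, so Theorems 1 and 3 fail. A smooth periodic datum that is not analytic shows that Theorem 2 fails as well.

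Some questions remain open. The selection rules are necessary conditions, and for $N\ge2$ we have not described all constants $b_j$ that give a pole-free solution. Nor have we characterized the matrices $\Gamma_0$ for which (3.5) is bounded. It would also be interesting to know whether a bounded solution can have an $L^1$ norm that grows linearly in time.
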